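\documentclass[10pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Lp}{\mathcal{L}_p}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{\textbf{Cusp excursions and arithmetic progressions \\ of primitive geodesic lengths}}
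\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lafont and McReynolds that the primitive lengths of a non-compact, arithmetic, locally symmetric orbifold include arithmetic progressions with any number of terms. We write down one sequence of $2\times 2$ matrices and use the discreteness of the lattice to control their roots. In rank one the same argument gives an infinite progression. For hyperbolic $2$-- and $3$--orbifolds, it gives an infinite progression among the integer multiples of any prescribed primitive length.
\end{abstract}

\section{Introduction}

Primitive closed geodesics are often compared with prime numbers, chiefly because of counting theorems such as that of Margulis \cite{Margulis}. Lafont and McReynolds \cite{LM} took the comparison in an additive direction by looking for arithmetic progressions among the lengths of these geodesics. They found that a generic negatively curved metric has none, while a non-compact arithmetic orbifold has arbitrarily long ones. This article is about the second result. We use their conventions.

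\begin{defn}
Let $X$ be a Riemannian orbifold with orbifold fundamental group $\Gamma$. An element of $\Gamma$ is \textbf{primitive} if it cannot be written as $\delta^r$ with $\delta\in\Gamma$ and $r\geq 2$. The \textbf{primitive length spectrum} $\Lp(X)$ consists of the lengths of the closed geodesics that represent primitive elements. Multiplicities will play no role, and all arithmetic progressions are non-constant.
\end{defn}

\subsection{Progressions in arithmetic orbifolds}

Our main purpose is to give a simpler proof of the following result, which is \cite[Thm 1.4]{LM}. The statement there also assumes that $X$ is irreducible, which we will not need.

\begin{thm}[Lafont--McReynolds]\label{Main}
Let $X$ be a non-compact, arithmetic, locally symmetric orbifold whose universal cover $\widetilde X$ is of non-compact type. Then $\Lp(X)$ contains a $k$--term arithmetic progression for every $k$.
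\end{thm}

With a few more lines, the argument yields infinite progressions.

\begin{thm}\label{Infinite}
For $X$ as in Theorem \ref{Main}, there is an $\ell>0$ such that each of $\ell,2\ell,3\ell,\dots$ is the least period of a closed geodesic in $X$. If $\widetilde X$ has rank one, then $\ell$ can be chosen so that all of these numbers lie in $\Lp(X)$.
\end{thm}

\begin{thm}\label{LowDim}
Let $X$ be a non-compact, arithmetic, hyperbolic $2$-- or $3$--orbifold. For every $\ell\in\Lp(X)$ there is a $C\in\N$ such that $Cn\ell\in\Lp(X)$ for all $n\geq 1$.
\end{thm}

Theorem \ref{LowDim} strengthens \cite[Thms 1.5, 1.6]{LM}, which give finite progressions of multiples of $\ell$.

\subsection{Earlier work}

The proof in \cite[\S 4]{LM} starts on the modular surface. Elements coming from fundamental units of real quadratic fields are conjugated by elements of the commensurator, and the powers that return to $\PSL(2,\Z)$ are computed by working modulo primes, prime powers, and then general integers. Van der Waerden's theorem shows that having long progressions is a commensurability invariant. The Jacobson--Morozov lemma gives an immersed surface in $X$ commensurable with the modular surface, and a subgroup separability theorem embeds it in a finite cover of $X$. Miller \cite{Miller} extended the commensurator method to every primitive length of every arithmetic orbifold of classical type, compact or not, using Bruhat--Tits theory and the Green--Tao theorem.

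We keep two ideas from \cite{LM}: the construction of a copy of $\SL_2$ from a unipotent element, and a van der Waerden coloring, which we use once. Our geodesics are constructed directly in $X$, and their roots are controlled there. As a result we need no separate treatment of the modular surface, no unit theorem, no computation of orders in congruence quotients, no commensurability invariance, and no separability.

The closest precedent is a remark in \cite[\S 4.2.2]{LM}. It proposes taking one explicit matrix of each trace in $\PSL(2,\Z)$, and observes that if these are primitive then the modular surface has infinite progressions. It also records a suggestion of Lakeland that primitivity be tested with isometric circles. That route, which is not carried out in \cite{LM}, would replace only the first stage of their proof. The matrices we use are those with which Lakeland \cite[\S 3]{Lakeland} realizes all the traces of a principal congruence subgroup; see also Schmutz \cite{Schmutz}. Our discreteness argument rests on the same principle as Shimizu's lemma \cite{Shimizu}, which bounds the radii of isometric circles in a group with a cusp. What we add is that this argument can be run in the ambient lattice, in any rank.

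\section{Arithmetic orbifolds have long progressions}\label{SecMain}

This section contains the whole proof of Theorem \ref{Main}. The idea is as follows. For each $n$, we produce a closed geodesic of length $n\ell$ that starts in a fixed compact set, makes one deep excursion into a cusp, and comes back. If it ran several times around a shorter geodesic, it would revisit its starting point during the middle third of the trip. But at those times it is far out in the cusp.

\subsection{Preliminaries}

Write $X=\Gamma\backslash\widetilde X$, where $\Gamma$ is a discrete subgroup of $G=\Isom(\widetilde X)$, and let $\mathfrak g$ be the Lie algebra of $G$. An \textbf{axis} of $g\in G$ is a geodesic line that $g$ translates by a positive distance. This distance does not depend on the axis and is denoted by $\abs{g}$. The closed geodesics representing an element $\gamma\in\Gamma$ of infinite order are the projections of its axes, and they have length $\abs{\gamma}$. We use the following classical facts.

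\begin{enumerate}
\item[(F1)] If $g^r$ has an axis for some $r\geq 1$, then so does $g$, and $\abs{g}=\abs{g^r}/r$ (see \cite[Thm II.6.8]{BH}).
\item[(F2)] The adjoint representation of $G$ is faithful. If $0\neq h\in\mathfrak g$ and $\ad h$ is diagonalizable over $\R$, then the group $\{\exp(th)\}_{t \in \R}$ translates some geodesic line at a constant positive speed (see \cite[Ch.~VI and Ch.~IX, \S 7]{Helgason}).
\item[(F3)] (Godement's criterion \cite{BHC}.) If $\mathcal H$ is a connected semisimple $\Q$--group and $\mathcal H(\R)/\mathcal H(\Z)$ is non-compact, then $\mathcal H(\Q)$ contains a unipotent element other than the identity.
\item[(F4)] (Jacobson--Morozov \cite{Jacobson}.) A non-zero nilpotent element of a semisimple Lie algebra over $\Q$ belongs to an $\mathfrak{sl}_2$--triple in that algebra.
\item[(F5)] (Van der Waerden \cite{vdW}.) If the integers $n\geq n_0$ are colored with finitely many colors, then there is a monochromatic $k$--term arithmetic progression for every $k$.
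\end{enumerate}

Arithmeticity of $X$ means that there are a connected semisimple $\Q$--group $\mathcal H<\GL_d$ and a continuous surjective homomorphism $\pi\colon\mathcal H(\R)^\circ\to G^\circ$ with compact kernel such that $\Gamma$ is commensurable with $\pi(\Lambda)$, where $\Lambda=\mathcal H(\Z)\cap\mathcal H(\R)^\circ$. It enters only through the next two lemmas, both of which are standard. Set
\[ u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad v(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad a(t)=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}. \]

\begin{lemma}\label{SL2}
If $X$ is arithmetic and non-compact, then there are a non-trivial continuous homomorphism $\varphi\colon\SL(2,\R)\to G$ and an $N\in\N$ with $\varphi(u(N)),\varphi(v(N))\in\Gamma$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is not cocompact, neither is $\Lambda$. Let $E_+$ be the logarithm of a unipotent element given by (F3), and use (F4) to complete it to a rational $\mathfrak{sl}_2$--triple with opposite nilpotent $E_-$. The resulting representation of $\mathfrak{sl}_2(\R)$ on $\R^d$ integrates to a homomorphism $\psi\colon\SL(2,\R)\to\mathcal H(\R)^\circ$ with
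\[ \psi(u(t))=\exp(tE_+),\qquad \psi(v(t))=\exp(tE_-). \]
These are polynomials in $t$ with rational coefficients and constant term $I$, so both lie in $\Lambda$ for some $t\in\N$. By commensurability, $\varphi=\pi\circ\psi$ sends $u(N)$ and $v(N)$ into $\Gamma$ for some multiple $N$ of $t$. Finally, $\varphi$ is non-trivial because $\psi$ has unbounded image and $\ker\pi$ is compact.
\end{proof}

Call $g\in G$ \textbf{positive} if $\Ad g$ is diagonalizable with positive real eigenvalues. Two positive elements with the same $r$th power are equal, since their adjoints have the same eigenspaces and eigenvalues and $\Ad$ is faithful. The next lemma uses the bound on roots of unity familiar from the theory of neat subgroups \cite[\S 17]{Borel}.

\begin{lemma}\label{Positive}
If $X$ is arithmetic, then there is an $m\in\N$ with the following property: if $\delta\in\Gamma$ and $\delta^r$ is positive for some $r\geq 1$, then $\delta^m$ is positive.
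\end{lemma}

\begin{proof}
Choose $q\in\N$ with $\delta^q\in\pi(\Lambda)$ for all $\delta\in\Gamma$, and put $D=\dim\mathcal H$. Let $w$ be a common multiple of the orders of the finitely many roots of unity of degree at most $D^2$ over $\Q$. We claim that $m=2wq$ works.

Suppose that $\delta^r$ is positive, so that $\Ad\delta$ is diagonalizable over $\CC$. Write $\delta^q=\pi(\eta)$ with $\eta\in\Lambda$. As $\mathfrak g$ is a quotient of the Lie algebra of $\mathcal H(\R)$, each eigenvalue $\mu$ of $\Ad\delta^q$ is an eigenvalue of the rational $D\times D$ matrix $\Ad\eta$. Hence $\mu/\overline\mu$ has degree at most $D^2$. It is a root of unity, because $\mu^r$ is real. Thus $\mu^w$ is real and $\mu^{2w}>0$.
\end{proof}

\subsection{Producing the geodesics}\label{SecConstruction}

With Theorem \ref{LowDim} in mind, we allow complex entries in this subsection. Let $(\FF,\OO)$ be either $(\R,\Z)$, or $\CC$ together with the ring of integers of an imaginary quadratic field. Suppose that we are given:
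\begin{enumerate}
\item[(a)] a non-trivial continuous homomorphism $\varphi\colon\SL(2,\FF)\to G$ and an $N\in\N$ such that $\varphi(u(t)),\varphi(v(t))\in\Gamma$ for all $t\in N\OO$;
\item[(b)] a matrix $A\in\SL(2,\OO)$ with $A\equiv I \pmod{N^2}$ and eigenvalues $e^{\pm\theta}$, where $\theta\in\FF$ and $\operatorname{Re}\theta>0$.
\end{enumerate}
For $n\geq 1$, the number $t_n=(\Tr(A^n)-2)/N$ lies in $N\OO$. We set
\[ B_n=u(t_n)v(N)=\begin{pmatrix}1+Nt_n&t_n\\N&1\end{pmatrix},\qquad \gamma_n=\varphi(B_n)\in\Gamma. \]
The matrix $B_n$ has the same trace as $A^n$, but its bottom row does not depend on $n$. Its eigenvalues are $e^{\pm n\theta}$, so $B_n=P_n\,a(n\theta)\,P_n^{-1}$ for some $P_n\in\SL(2,\FF)$. For $s\in\R$, put $B_n^s=P_n\,a(sn\theta)\,P_n^{-1}$ and $\gamma_n^s=\varphi(B_n^s)\in G$. Then
\begin{equation}\label{Interpolate}
B_n^s=\frac{\sinh((1-s)n\theta)}{\sinh(n\theta)}\,I+\frac{\sinh(sn\theta)}{\sinh(n\theta)}\,B_n,
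\end{equation}
since both sides act by $e^{\pm sn\theta}$ on the $e^{\pm n\theta}$--eigenline of $B_n$.

The following lemma is the key step. Theorem \ref{Main} requires only the case $K=\{1\}$.

\begin{lemma}\label{Middle}
Let $K\subset G$ be compact. For all sufficiently large $n$, no element of $\Gamma$ has the form $\gamma_n^s\,g$ with $s\in[\frac13,\frac23]$ and $g\in K$.
\end{lemma}

\begin{proof}
For $s\in[\frac13,\frac23]$, both coefficients in \eqref{Interpolate} are $O(e^{-n\operatorname{Re}\theta/3})$. The bottom rows of $I$ and $B_n$ are independent of $n$, so the bottom row $(x,y)$ of $B_n^s$ tends to $(0,0)$ uniformly in $s$. Therefore
\[ B_n^{-s}\,u(N)\,B_n^s=I+N\begin{pmatrix}xy&y^2\\-x^2&-xy\end{pmatrix}\longrightarrow I. \]
As $K$ is compact, it follows that
\[ (\gamma_n^s g)^{-1}\,\varphi(u(N))\,(\gamma_n^s g)\longrightarrow 1 \]
uniformly in $s\in[\frac13,\frac23]$ and $g\in K$. These conjugates are non-trivial, because $\ker\varphi$ is a proper normal subgroup of $\SL(2,\FF)$ and so lies in $\{\pm I\}$. Since $\Gamma$ is discrete, none of them belongs to $\Gamma$ once $n$ is large. But $\varphi(u(N))\in\Gamma$, so $\gamma_n^s g\notin\Gamma$.
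\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{SecProof}

Apply the construction with $(\FF,\OO)=(\R,\Z)$, with $\varphi$ and $N$ from Lemma \ref{SL2}, and with $A=u(N^2)v(N^2)$, which has trace $2+N^4>2$. Write $\varphi(a(t))=\exp(th)$. Then $h\neq 0$, and $\ad h$ is diagonalizable over $\R$ by the representation theory of $\mathfrak{sl}_2$. Since $\gamma_n^s$ is conjugate to $\exp(sn\theta h)$, it is positive. By (F2), each $\gamma_n$ has an axis and
\[ \abs{\gamma_n}=n\ell,\qquad\text{where }\ell=\abs{\gamma_1}>0. \]

Let $m$ be as in Lemma \ref{Positive}, and choose $n_0$ so that Lemma \ref{Middle} holds with $K=\{1\}$ for $n\geq n_0$. Suppose that $n\geq n_0$ and $\gamma_n=\delta^r$, with $\delta\in\Gamma$ and $r\geq1$. The elements $\gamma_n^{m/r}$ and $\delta^m$ are positive and have the same $r$th power, so
\[ \gamma_n^{m/r}=\delta^m\in\Gamma. \]
By Lemma \ref{Middle}, no integer multiple of $m/r$ lies in $[\frac13,\frac23]$. Hence $m/r>\frac13$, that is, $r<3m$.

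Color each $n\geq n_0$ by the largest $r$ for which $\gamma_n$ has an $r$th root in $\Gamma$. Such a root is primitive by maximality, so $n\ell/r\in\Lp(X)$ by (F1). There are fewer than $3m$ colors, so (F5) gives an arithmetic progression $n_1<\dots<n_k$ of a single color $r$. Then $n_1\ell/r,\dots,n_k\ell/r$ is a $k$--term arithmetic progression in $\Lp(X)$. \qed

\section{Infinite progressions}

We now use Lemma \ref{Middle} with a larger $K$ to show that our geodesics are traversed exactly once. Recall that the \textbf{least period} of a closed geodesic is the smallest positive distance by which an element of $\Gamma$ translates a given lift of it to $\widetilde X$.

\subsection{The geodesics are not multiple covers}

We keep the notation of Section \ref{SecConstruction}. When $\FF=\CC$, we assume that $\varphi$ is the usual action on $\widetilde X=\Hy^3$. Then there are a geodesic line $\sigma$ and a $\kappa>0$ such that $\varphi(a(z))$ translates $\sigma$ by $\kappa\operatorname{Re}z$ for all $z\in\FF$. For $\FF=\R$ this is (F2), and for $\FF=\CC$ we take the line from $0$ to $\infty$. Thus $\abs{\gamma_n}=n\kappa\operatorname{Re}\theta=n\abs{\varphi(A)}$.

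\begin{prop}\label{Once}
For all sufficiently large $n$, the element $\gamma_n$ is represented by a closed geodesic of least period $\abs{\gamma_n}$. If $\widetilde X$ has rank one, then $\gamma_n$ is primitive for these $n$.
\end{prop}

\begin{proof}
Put $\lambda=e^\theta$. An eigenvector of $B_n$ with eigenvalue $\mu$ is annihilated by the bottom row $(N,1-\mu)$ of $B_n-\mu I$, so we may take
\[ P_n=\frac{1}{\sqrt{1+\lambda^{-n}}}\begin{pmatrix}1&(\lambda^{-n}-1)/N\\ N/(\lambda^n-1)&1\end{pmatrix}. \]
This is a bounded sequence in $\SL(2,\FF)$. Hence the lines $\sigma_n=\varphi(P_n)\sigma$ all meet one closed ball $\Omega\subset\widetilde X$. Note that $\gamma_n^s$ translates $\sigma_n$ by $s\abs{\gamma_n}$. Let $K$ be the compact set $\{g\in G : g\Omega\cap\Omega\neq\emptyset\}$, and take $n$ large enough for Lemma \ref{Middle}.

Suppose that some $\delta\in\Gamma$ translates $\sigma_n$ by $s\abs{\gamma_n}$, in the direction of $\gamma_n$, with $0<s<1$. Replacing $\delta$ by $\gamma_n\delta^{-1}$ if necessary, we may assume that $s\leq\frac12$. Then $js\in[\frac13,\frac23]$ for some $j\in\N$. The isometry $g=\gamma_n^{-js}\delta^j$ fixes $\sigma_n$ pointwise, so it lies in $K$. Now $\gamma_n^{js}g=\delta^j\in\Gamma$ contradicts Lemma \ref{Middle}. The projection of $\sigma_n$ therefore has least period $\abs{\gamma_n}$.

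In rank one the curvature is bounded above by a negative constant, so $\sigma_n$ is the only axis of $\gamma_n$. If $\gamma_n=\delta^r$ with $\delta\in\Gamma$ and $r \geq 1$, then $\delta$ has an axis by (F1). This is also an axis of $\gamma_n$, so it equals $\sigma_n$. Thus $\delta$ translates $\sigma_n$ by $\abs{\gamma_n}/r$, and $r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Infinite}}

Take $\varphi$, $N$ and $A$ as in Section \ref{SecProof}. If Proposition \ref{Once} holds for $n\geq n_0$, then $\ell=n_0\abs{\gamma_1}$ has the required properties. \qed

\subsection{Proof of Theorem \ref{LowDim}}

After conjugation, $\Gamma$ is commensurable with $\PSL(2,\OO)$, where $\OO$ is $\Z$ in dimension two and the ring of integers of an imaginary quadratic field in dimension three (see \cite[Thms 8.2.3, 8.2.7]{MR}). Let $\varphi$ be the usual action of $\SL(2,\FF)$. The subgroup $\SL(2,\OO)\cap\varphi^{-1}(\Gamma)$ has finite index in $\SL(2,\OO)$, so it contains all $N$th powers for some $N\in\N$. This gives (a).

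Let $\ell=\abs{\gamma}$ with $\gamma\in\Gamma$. By commensurability and the finiteness of $\SL(2,\OO/N^2\OO)$, there is a $c\in\N$ such that $\gamma^c=\varphi(A)$ with $A\in\SL(2,\OO)$ and $A\equiv I\pmod{N^2}$. The eigenvalues of $A$ are not on the unit circle, since $\gamma^c$ has an axis. In dimension two, we make them positive by replacing $c$ and $A$ with $2c$ and $A^2$. This gives (b).

By Proposition \ref{Once}, there is an $n_0$ such that $\abs{\gamma_n}=nc\ell$ lies in $\Lp(X)$ for all $n\geq n_0$. Take $C=cn_0$. \qed

\section{Final remarks}

\subsection{Roots in higher rank}

In higher rank, a geodesic that is traversed only once can still represent a proper power, since the root may translate a parallel line. For example, let $\Gamma=\PSL(4,\Z)$ and let $\varphi$ be the block diagonal homomorphism. The identity
\[ \begin{pmatrix}B&0\\0&B\end{pmatrix}=\begin{pmatrix}0&B\\I&0\end{pmatrix}^{2} \]
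shows that every $\gamma_n$ is a square in $\Gamma$. Lemma \ref{Positive} and van der Waerden's theorem are needed only to deal with roots of this kind. We do not know whether $\Lp(X)$ always contains an infinite progression in higher rank.

\subsection{Limits of the method}

Both the construction of $B_n$ and Lemma \ref{Middle} depend on a unipotent element of $\Gamma$, so the argument does not reach the compact orbifolds treated in \cite{Miller}. We have also handled a prescribed length only for hyperbolic $2$-- and $3$--orbifolds. For finite progressions of multiples of a prescribed length in other spaces, see \cite[\S 4.5]{LM} and \cite{Miller}. It would be interesting to know whether the conclusion of Theorem \ref{LowDim} holds for all arithmetic orbifolds.

\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{BHC}
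A.~Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem{BH}
M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer--Verlag, 1999.

\bibitem{Helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Jacobson}
N.~Jacobson, \emph{Completely reducible Lie algebras of linear transformations}, Proc. Amer. Math. Soc. \textbf{2} (1951), 105--113.

\bibitem{LM}
J.-F.~Lafont, D.~B.~McReynolds, \emph{Primitive geodesic lengths and (almost) arithmetic progressions}, Publ. Mat. \textbf{63} (2019), 183--218. Numbering follows \href{https://arxiv.org/abs/1401.7487}{arXiv:1401.7487}.

\bibitem{Lakeland}
G.~S.~Lakeland, \emph{Equivalent trace sets for arithmetic Fuchsian groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 445--459.

\bibitem{MR}
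C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic 3--manifolds}, Springer--Verlag, 2003.

\bibitem{Margulis}
G.~A.~Margulis, \emph{Certain applications of ergodic theory to the investigation of manifolds of negative curvature}, Funkcional. Anal. i Prilo\v{z}en. \textbf{3} (1969), 89--90.

\bibitem{Miller}
N.~Miller, \emph{Arithmetic progressions in the primitive length spectrum}, \href{https://arxiv.org/abs/1602.01869}{arXiv:1602.01869}.

\bibitem{Schmutz}
P.~Schmutz, \emph{Arithmetic groups and the length spectrum of Riemann surfaces}, Duke Math. J. \textbf{84} (1996), 199--215.

\bibitem{Shimizu}
H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. \textbf{77} (1963), 33--71.

\bibitem{vdW}
B.~L.~van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\end{thebibliography}
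\end{document}
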